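\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bs}{\boldsymbol}

\begin{document}
\title{\textsc{Eisenstein measures and the Bloch-Kato conjecture for $\Un(r,s)$: a short proof of a theorem of Wan}}
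\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the Galois representation of an ordinary regular algebraic cusp form on $\Un(r,s)$ over a totally real field, twisted by a Hecke character. X.~Wan proved that if the central $L$-value of $M$ vanishes, then its Selmer group has positive rank. We give a shorter proof. We regard the Siegel Eisenstein series as a measure in its Fourier index and pull it back along the cyclotomic line only. The test function is chosen by a density argument. No Hida family through the given form, no $p$-adic $L$-function for $M$, and no explicit zeta integral at a bad, $p$-adic or Archimedean place is needed.
\end{abstract}

\section{Introduction}
According to Birch and Swinnerton-Dyer, a central zero of the $L$-function of an elliptic curve is always explained by a rational point. Bloch and Kato \cite{BK} extended this prediction to motives, with Selmer classes in the role of points.

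\begin{conjecture}
If $M$ is the $p$-adic realization of a pure motive of weight $-1$, then $\mathrm{Sel}_{p^\infty}(M)$ has corank $\mathrm{ord}_{z=0}L(M^\vee(1),z)$.
\end{conjecture}

We work in the setting of \cite[Sections 1 and 2]{Wan}. Let $\K/F$ be a CM extension, $\Sigma$ a CM type, and $p$ an odd prime which is totally split in $\K$. Let $V$ be a Hermitian space of dimension $n=r+s$ and signature $(r,s)$ at all real places, and let $\pi$ be a regular algebraic cuspidal representation of $\Un(V)$. Let $M$ be a twist of the Galois representation of $\pi$ by an algebraic Hecke character. As in \emph{loc.cit.}, the value $L(M^\vee(1),0)$ is taken to be central and in the critical range given by the signature. That is, $M$ has weight $-1$ and has exactly $r$ positive Hodge-Tate weights at each element of $\Sigma$. Consider the condition
\begin{itemize}
\item[(QS)] $\Un(V)$ is quasi-split at every finite place $v$ at which $L_v(M^\vee(1),z)$ has a pole at $z=-1$.
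\end{itemize}
In the unitary normalization used in \cite{Wan}, this point is $-\frac12$.

\begin{theorem}[Wan]\label{main}
Let $\pi$ be unramified and ordinary above $p$. Suppose that $M$ is absolutely irreducible, has no Hodge-Tate weight equal to $0$ or $1$, and satisfies (QS). Then $L(M^\vee(1),0)=0$ implies that $\mathrm{Sel}_{p^\infty}(M)$ has positive corank.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{Wan}, except that residual irreducibility is assumed there. Like that paper, we use the endoscopic classification for unitary groups. For the results on which the classification was formerly conditional, see \cite{AGIKMS,HD}. No result of \cite{Wan} or of its predecessor \cite{Wan15} is used.
\end{remark}

\noindent\underline{Comparison to Literature}\\
For $F=\Q$ and $M$ conjugate self-dual the theorem is due to Skinner and Urban \cite{SU06}, and the case of sign $-1$ was also treated by Bella\"iche and Chenevier \cite{BC}. In general the congruences might produce only Selmer classes of a character of $F$. Wan overcame this with the following plan, which we keep. One constructs an ordinary Eisenstein family on $\Un(r+1,s+1)$ whose constant terms vanish to higher order than an abelian $p$-adic $L$-function. A $p$-adic functional equation shows that the family itself does not vanish. The lattice construction and Wiles's main conjecture then give the result.

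To carry out this plan, \cite{Wan} uses the Klingen families and $p$-adic $L$-functions of \cite{Wan15}, non-cuspidal Hida theory, and a classicality theorem. It also uses branching computations for differential operators, explicit sections at an auxiliary prime, and the results of Casselman and Shahidi on standard modules. We need none of these.

Measures on the space of Fourier indices go back to Katz \cite{Katz}. Their relation with Hecke and differential operators is explained in \cite{Howe,GHH}. Our sections at $p$ are of the kind used in \cite{EHLS}, and arguments like Lemma \ref{ord}(i) and (iii) occur in the work of Z.~Liu \cite{Liu}. Other borrowed arguments are credited where they appear.\\

\noindent\underline{An example}\\
Take $n=0$ and $F=\Q$, and ignore constant terms. For a continuous function $\phi$ on $\Z_p$ put
$$E_j(\phi)=\sum_{\beta\geq1}\phi(\beta)\sum_{d\mid\beta,\ p\nmid d}d^{2j-1}q^\beta .$$
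The $E_j(1)$ form the ordinary family, and $E_0(1)$ is not classical. But $E_0(\beta)=\sum_\beta\sum_d(\beta/d)q^\beta$ is a classical Eisenstein series of weight $2$. Unipotent translation multiplies $\phi$ by additive characters, and these span a dense space of functions. Hence $E_0(\beta)$ lies in the closed span of the translates of $E_0(1)$.\\

\noindent\underline{Our Idea}\\
Put $G=\Un(r+1,s+1)$ and $H=\Un(s,r)$. On $\Un(n+1,n+1)$ there is a similar measure $\bE(\phi)$, where $\phi$ is a function of a matrix $\left(\begin{smallmatrix}\beta_1&\beta_2\\ \beta_3&\beta_4\end{smallmatrix}\right)$. The blocks $\beta_1$ and $\beta_4$ belong to $G$ and $H$. We restrict $\bE(\phi)$ to $G\times H$ and apply the ordinary projector of $H$, which sees only $\beta_4=0$.

At the point of interest, $\bE(\det\cdot\phi)$ is classical for \emph{every} locally polynomial $\phi$. With this freedom it is easy to make its $\pi$-component nonzero. As in the example, we may then freeze $\beta_1$ at a suitable value without losing this property. For the frozen test function the $U_p$-operators of $G$ and $H$ act in the same way, so the family is ordinary on $G$. Its constant terms are an abelian $p$-adic $L$-function times a family through the central Eisenstein series on $\Un(n,n)$. When the central $L$-value is zero, that Eisenstein series has no $\pi$-component.

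Section 2 fixes normalizations and Section 3 treats cuspidal $p$-adic forms. Section 4 contains the local lemmas. We construct the congruence in Section 5 and prove Theorem \ref{main} in Section 6.

\section{Set Up and Formulation}
Put $d=[F:\Q]$ and $\A=\A_F$. Let $\omega$ be the quadratic character of $\K/F$ and $c$ a complex conjugation. We identify $\mathbb{C}$ with $\mathbb{C}_p$, so that each $w\in\Sigma$ is also a place above $p$. The coefficient field $L/\Q_p$ is finite and large, with integers $\mathcal{O}$. Uniformizers correspond to geometric Frobenius elements. We write $\hat\mu$ for the $p$-adic avatar of an algebraic Hecke character $\mu$. Thus the avatar of $|\cdot|$ is the cyclotomic character $\epsilon$, which has Hodge-Tate weight $1$.

For a place $u\mid p$ of $\K$, let $M_u^+\subset M$ be the step of the ordinary filtration carrying the positive Hodge-Tate weights. Let $H^1_f(\K,M)$ consist of the classes which are unramified away from $p$ and come from $H^1(\K_u,M_u^+)$ for $u\mid p$. Its dimension is the corank of Greenberg's group $\mathrm{Sel}_{p^\infty}(M)$.

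Every Hermitian space $W$ below has a fixed orthogonal decomposition $W^+\oplus W^-$ into a totally positive and a totally negative part, of dimensions $m_+$ and $m_-$, with $m=m_++m_-$. If $W$ is isotropic, we arrange that $W^\pm$ contains a vector of norm $\pm1$. Put
$$J=\Un(W^+)\times\Un(W^-),\qquad \fp^+=\bigoplus_{w\in\Sigma}\Hom(W^-,W^+)\otimes_{\K,w}\mathbb{C}.$$
Holomorphic means killed by the opposite algebra $\fp^-$. The weight of a holomorphic discrete series at $w$ is the highest weight $(a_1\geq\dots\geq a_{m_+};b_1\geq\dots\geq b_{m_-})$ of its lowest $J$-type.

\begin{proposition}\label{known}
Let $\sigma$ be a regular algebraic cuspidal representation of $\Un(W)$.
\begin{itemize}
\item[(i)] There is a semisimple de Rham representation $R_\sigma$ of $G_\K$ attached to $\mathrm{BC}(\sigma)|\det|^{(1-m)/2}$. Above a rational prime where $\K$ and $\sigma$ are unramified, it is unramified (crystalline, for $p$) with the corresponding Frobenius eigenvalues. If $\sigma_\infty$ is a holomorphic discrete series, its Hodge-Tate weights $h_1>\dots>h_m$ at $w\in\Sigma$ are
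\begin{equation}\label{HT}
h_i=a_i+1-i-m_-,\qquad h_{m_++i}=b_i+1-i.
\end{equation}
\item[(ii)] $R_\sigma$ has a perfect symmetric pairing with $\langle gx,cgc\,y\rangle=\epsilon^{1-m}(g)\langle x,y\rangle$.
\item[(iii)] Suppose $R_\sigma$ is irreducible. Then $\mathrm{BC}(\sigma)$ is cuspidal and tempered, and $R_\sigma$ is pure at all places prime to $p$. An automorphic form with the Hecke eigenvalues of $\sigma$ almost everywhere is cuspidal. The representations which such forms generate are the sums of restricted tensor products of members of the local $L$-packets of $\sigma$, and all these products occur. The members of the packets are tempered, and their doubling $\gamma$-factors are those of $\mathrm{BC}(\sigma)$. At a quasi-split place one member is generic.
\end{itemize}
\end{proposition}
This combines the classification \cite{Mok,KMSW,CZ2} and the theorem of Jacquet and Shalika with \cite[Theorem 2.1.1]{BLGGT}. The latter includes the sign theorem \cite{BCsign} and Caraiani's purity theorem. For the $\gamma$-factors see \cite[Theorem 2.5.1]{CZ1}.

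By (iii) we may assume that $\pi_\infty$ is a holomorphic discrete series, and that $\pi_v$ is generic at the finitely many places where the pole in (QS) occurs. Purity, local duality and the Euler characteristic formula give
\begin{equation}\label{away}
H^1(\K_u,M)=0\qquad(u\nmid p).
\end{equation}
Write $M=R_\pi\otimes\hat\lambda^{-1}\epsilon^n$. Then $\xi=\lambda|\cdot|^{-n/2}$ is unitary, and with $\Pi=\mathrm{BC}(\pi)$ we have
$$L(M^\vee(1),z)=L(\Pi^\vee\otimes\xi,z+\tfrac12).$$
Twisting $\pi$ by a character of $\Un(1)$ unramified at $p$, and $\lambda$ by its base change, leaves $M$ unchanged. So we may assume that $\lambda$ has infinity type $x\mapsto x^n$ at each $w\in\Sigma$. By (\ref{HT}), the hypothesis on Hodge-Tate weights says that the weights of $\pi$ satisfy
\begin{equation}\label{weights}
a_r\geq n+1,\qquad b_1\leq-1.
\end{equation}
Define a totally even character $\eta$ of finite order and characters $\lambda_j,\lambda^*$ by
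$$\lambda|_{\A^\times}=\eta\,\omega^n|\cdot|_F^n,\qquad\lambda_j=\lambda|\cdot|^j,\qquad\lambda^*=\lambda^{-c}|\cdot|^{n+1}.$$
Both $\lambda_j$ and $\lambda^*$ agree with $\lambda$ on $\Un(1)$. Let $S$ be the set of places of $F$ above $2$ and above the primes $\ell\neq p$ over which $\K$, $V$, $\pi$ or $\lambda$ ramifies. Finite places outside $S$ and $p$ are called good.

We call $j$ \emph{arithmetic} if it is a sufficiently large multiple of $p-1$, and we specialize power series at $T=(1+p)^j-1$. Let $\bs\epsilon:G_F\to\Z_p[[T]]^\times$ interpolate $\epsilon^j$, and put
$$\bs\lambda=\hat\lambda\bs\epsilon,\qquad\bs\chi_1=\bs\lambda\epsilon^{-n-1},\qquad\bs\chi_2=\bs\lambda^{-c}.$$
Let $\chi_1,\chi_2$ be the values at $T=0$. Then $M\chi_1=R_\pi\epsilon^{-1}$, and $\bs\chi_2/\bs\chi_1$ is the restriction of the odd character $\bs\varrho=\hat\eta^{-1}\epsilon\bs\epsilon^{-2}$ of $G_F$. By \cite{DR} there is a nonzero $\mathcal{L}\in\mathrm{Frac}\,\mathcal{O}[[T]]$ with the values
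$$L^{(p)}(\eta^{-1},1-2j)\prod_{v\in S}L(\eta_v,2j)^{-1}.$$
We put
\begin{equation}\label{k}
k=\mathrm{ord}_{T=0}\mathcal{L}=\mathrm{ord}_{z=1}L_p(\eta^{-1},z)+\#\{v\in S:\eta_v=1\}.
\end{equation}
The function $L_p$ has at most a simple pole at $1$, and only if $\eta=1$. So $k\geq0$.

\section{Hida Theory for Cusp Forms}
\subsection{Notations and Conventions}
Fix bases of the $W_w^\pm$, so that $\Un(W)(F_p)=\prod_{w\in\Sigma}\GL_m(\Q_p)$. Let $N=\prod_w\Hom(W_w^-,W_w^+)$, a unipotent subgroup. Let $N_0\subset N$ and $J_0\subset J(F_p)$ be the integral points. Let $\mathcal{N}(W)$ be the space of nearly holomorphic forms, that is, of automorphic forms killed by a power of $\fp^-$.

The action of $J(F_\infty)$ on $\mathcal{N}(W)$ extends algebraically to $J(F\otimes\mathbb{C})$, which contains $J(F_p)$. We define an action $*$ of $\Un(W)(\A_f^p)\times J(F_p)N$ by right translation, where $J(F_p)$ acts both at $p$ and at infinity. For central $\zeta\in J(F_p)$ with $\zeta N_0\zeta^{-1}=pN_0$, put $Uf=\int_{N_0}x\zeta*f\,dx$, the volume being $1$.

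A nearly holomorphic form can be evaluated on the ordinary Igusa tower by means of the unit root splitting. We use the following standard properties of this construction. See \cite[Chapter 8]{Hida04}, \cite[Section 2]{EHLS} and \cite[Theorem C]{GHH}, and \cite{Lan18} for the boundary.
\begin{itemize}
\item[(P1)] The supremum of the values is a $p$-adic norm on $\mathcal{N}(W)$, invariant under $*$. Let $\cV(W)$ be the completion. Restriction of forms extends to a continuous map $\cV(W_1\oplus W_2)\to\cV(W_1)\hat\otimes\cV(W_2)$.
\item[(P2)] For a neat tame level $K^p$, the closure $\cV(W,K^p)$ of $\mathcal{N}(W)^{K^pN_0}$ consists of functions on the Igusa $J_0$-torsor over the ordinary locus of a toroidal compactification. On it $U$ has norm at most $1$.
\item[(P3)] Let $\mathbb{H}$ be a plane with orthogonal basis $\mathsf{e}^\pm$ of norms $\pm1$, and let $W=\mathbb{H}\oplus W'$. Restriction to the corresponding boundary component is a continuous map $\Phi:\cV(W)\to\cV(W')$, the Siegel operator. It commutes with the restriction maps of (P1). An element $f\in\cV(W,K^p)$ vanishes on the whole boundary if and only if $\Phi(g*f)=0$ for all $g\in\Un(W)(\A_f^p)\times J_0$.
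\end{itemize}
The operator $U$ is locally finite on $\mathcal{N}(W)^{K^pN_0}$. So by (P2) the limit $e=\lim U^{i!}$ exists on $\cV(W,K^p)$. It does not depend on $\zeta$. We take $K^p$ hyperspecial at the good places, and write $\cV^0(W)\subset\cV(W,K^p)$ for the forms vanishing on the boundary.

The next lemma is a form of Hida's density theorem \cite{Hida02}.

\begin{lemma}\label{density}
Let $\mathcal{S}$ be spanned by the holomorphic cusp forms of level $K^p\prod_w\GL_m(\Z_p)$ whose weights satisfy $a_{m_+}-b_1\geq2m$ at all $w$ (no condition if $m_+m_-=0$). Then $\mathcal{S}$ is dense in $\cV^0(W)$.
\end{lemma}
\begin{proof}
The Igusa torsor attaches to each continuous $J_0$-module $C$ of finite type over $\Z_p$ a sheaf on the formal ordinary locus. Let $\underline{C}$ be its twist by the ideal of the boundary. If $C$ is a simple $\mathbb{F}_p[J_0]$-module, then it is algebraic, and $\underline{C}$ is a subcanonical automorphic bundle. Such bundles have no higher direct images on the minimal compactification, in any good characteristic \cite{Lan16,Lan18}. The ordinary locus there is affine. So $H^1(\underline{C})=0$, and by d\'evissage this holds for all finite $C$.

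By Mahler's theorem, a cuspidal function modulo $p$ comes from a section of $\underline{C/p}$, for a stable lattice $C$ of integer-valued polynomials on $J_0$. This section lifts to $\underline{C}$. Hence cuspidal sections of automorphic bundles over the ordinary locus give a dense subspace. Such a section is a limit of quotients $f/h^i$, where $f$ is a classical cusp form and $h$ lifts a power of the Hasse invariant. On the Igusa tower $h^{p^l}\to1$. So $f/h^i=\lim_l fh^{p^l-i}$, and these forms lie in $\mathcal{S}$ for large $l$.
\end{proof}

\subsection{The Hecke Algebra}
Consider the $\mathcal{O}$-algebra generated by the spherical Hecke operators at the good split places and by the centre of $J_0$. It acts semisimply on $e\mathcal{S}$. Let $x$ run over its eigensystems there, and let $\T$ be the closure of its image in $\prod_x\bar\Z_p$. This is a reduced profinite ring, and by Lemma \ref{density} it acts continuously on $e\cV^0(W)$. For each $x$ choose a cuspidal representation $\sigma$ contributing to it, and put $R_x=R_\sigma$.

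By Chebotarev's theorem the characteristic polynomials of $\prod_xR_x$ have coefficients in $\T$. In particular we get a pseudocharacter $\tr:G_\K\to\T$ of dimension $m$. Each local factor of $\T$ is topologically generated by these coefficients and the centre of $J_0$. It is therefore Noetherian, since the deformation ring of a determinant with bounded ramification is Noetherian \cite[Proposition 3.7]{Ch}.

Take $\zeta=\mathrm{diag}(p1_{m_+},1_{m_-})$. By the Jacquet module of a principal series and (\ref{HT}), the nonzero eigenvalues of $U$ on the holomorphic vectors of a representation $\sigma$ unramified at $p$ have the form
\begin{equation}\label{slope}
\prod_{w\in\Sigma}p^{h_{w,1}+\dots+h_{w,m_+}}\,\alpha_{w,1}\cdots\alpha_{w,m_+}.
\end{equation}
Here the $\alpha_{w,i}$ are $m_+$ of the crystalline Frobenius eigenvalues at $w$. Every choice occurs if $\sigma_p$ is tempered. For $g$ in the inertia group $I_w$ and $y=\epsilon(g)$, put
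$$\delta_w(g)=y^{-m_+(m_+-1)/2-m_+m_-}\cdot[\mathrm{diag}(y1_{m_+},1_{m_-})_w]\in\T .$$

\begin{proposition}\label{filtration}
Suppose $m_+m_->0$, and let $w\in\Sigma$.
\begin{itemize}
\item[(i)] $R_x$ has a $G_{\K_w}$-stable subspace $R^+_{x,w}$ of dimension $m_+$, on which $I_w$ has determinant $x\circ\delta_w$.
\item[(ii)] Put $R^+_{x,\bar w}=(R^+_{x,w})^\perp$. No nonzero $G_\K$-stable subspace lies in $R^+_{x,w}\cap R^+_{x,\bar w}$.
\end{itemize}
\end{proposition}
\begin{proof}
By weak admissibility each factor of (\ref{slope}) is integral. So if the product is a unit, each factor is a unit. The corresponding Frobenius-stable subspace is then weakly admissible, with weights $h_1,\dots,h_{m_+}$. With (\ref{HT}) this gives (i).

The weights of $R^+_{x,\bar w}$ at $\bar w$ are $1-m-h_i$ for $i>m_+$, and $h_{m_+}+1-m-h_{m_++1}>0$. For a nonzero subspace as in (ii), the weights of its determinant at $w$ and $\bar w$ therefore have positive sum. This determinant comes from a Hecke character, whose values at good Frobenius elements then have complex absolute value less than $1$. But $\sigma$ is unitary, so its Satake parameters are bounded by those of the trivial representation. Hence at a good split place all Frobenius eigenvalues on $R_x$ have absolute value at least $1$, a contradiction.
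\end{proof}

\section{Eisenstein Series and Fourier Coefficients}
\subsection{Siegel Eisenstein Series}
Put $V_G=\mathbb{H}\oplus V$ and $V_H=-V$, with unitary groups $G$ and $H$. Thus $V_H^\pm=V^\mp$. Put
$$W_n=V\oplus V_H,\qquad W_{n+1}=V_G\oplus V_H=\mathbb{H}\oplus W_n,\qquad G_m=\Un(W_m).$$
From now on $m$ is $n$ or $n+1$. Let $Q\subset G_m$ be the stabilizer of the diagonal copy of $V$, to which we add $\K(\mathsf{e}^++\mathsf{e}^-)$ if $m=n+1$. Using Witt bases of $\mathbb{H}$ and $W_n$, identify $G_m$ with the standard $\Un(m,m)$ and $Q$ with its Siegel parabolic. We do this so that $W_m^-$ defines a point $\mathbf{z}$ of the upper half space. Write
$$\mathbf{m}(y)=\begin{pmatrix}y&\\&y^{*-1}\end{pmatrix},\qquad\mathbf{n}(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad\mathsf{w}=\begin{pmatrix}&-1\\1&\end{pmatrix}.$$

Let $\Upsilon\in G_{n+1}(F_p)$ carry the standard basis to our bases of $V_G^+,V_H^+,V_G^-,V_H^-$ in this order, with $\mathsf{e}^\pm$ first in $V_G^\pm$. It preserves $\mathbb{H}$ and $W_n$, and we also write $\Upsilon$ for its component in $G_n$. It conjugates $Q(F_p)$ to $J(F_p)N$. An index $\beta\in\Her_m(F_p)=M_m(F_p)$ thus becomes a map $W_m^+\to W_m^-$. For $m=n+1$ we write
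$$\beta=\begin{pmatrix}\beta_1&\beta_2\\ \beta_3&\beta_4\end{pmatrix}:V_G^+\oplus V_H^+\longrightarrow V_G^-\oplus V_H^-,$$
so $\beta_2$ has size $(s+1)\times s$ and $\beta_3$ has size $r\times(r+1)$. Put $\Delta(\beta)=\prod_{w\in\Sigma}\det\beta_w$. For a function $\phi$ on $M_{n+1}(F_p)$, define $\phi^\flat$ on $M_n(F_p)$ by $\phi^\flat(\beta)=\phi(0\oplus\beta)$.

We need one more standard fact. It combines the $q$-expansion principle \cite{Hida04,Hida11} with the effect of differential operators on $q$-expansions \cite[Theorem 9.2]{Ei}, \cite{EHLS}.
\begin{itemize}
\item[(P4)] Each $f\in\cV(W_m)$ has coefficients $a_\beta(f,y)$ at the cusps $\mathbf{m}(y)\Upsilon^{-1}$, for $y\in\GL_m(\A^p_{\K,f})$ and semipositive $\beta\in\Her_m(F)$. We have $\|f\|=\sup|a_\beta(f,y)|$ and $a_\beta(\Phi f,y)=a_{0\oplus\beta}(f,1\oplus y)$. For holomorphic $f$ of scalar weight these are the classical coefficients, up to a nonzero constant depending on the weight. One can identify $\Sym\,\fp^+$ with the polynomials in $\beta$ so that $a_\beta(Df,y)=D(\beta)a_\beta(f,y)$.
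\end{itemize}

Let $\mu$ be a twist of $\lambda$ or $\lambda^*$ by a complex power of $|\cdot|$. Locally or globally, $I_m(\mu)$ is the space of sections with $f(\mathbf{m}(y)\mathbf{n}(x)g)=\mu(\det y)f(g)$. We write $gf$ for right translates and $E(f)$ for the Eisenstein series. With the standard additive character $\psi$, put
$$W_\beta(f)=\int f(\mathsf{w}\mathbf{n}(x))\psi(-\tr\beta x)\,dx,\qquad\nu=\mu|_{\A^\times}\,\omega^{m-1}|\cdot|_F^{-m}.$$
We recall some facts from \cite[Sections 18 and 19]{Sh} and \cite{Karel}. The $\beta$-th Fourier coefficient of $E(f)$ at $1$ is $\prod_vW_\beta(f_v)$ if $\det\beta\neq0$. The same holds for all $\beta$ if some $f_v$ is supported in the big cell. For $\det\beta\neq0$ the local integrals are entire. At a finite place they are Laurent polynomials in $\mu(\varpi_v)$ if the section is. Finally, $E(f)$ is regular on the unitary axis $|\mu|=|\cdot|^{m/2}$.

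For $v$ finite and $\phi\in C_c^\infty(\Her_m(F_v))$, let $f_\phi$ be the section supported in the big cell with $W_\beta(f_\phi)=\phi(\beta)$. Call $\phi$ \emph{regular} if it is supported on invertible matrices. By \cite[Proposition 3.1]{KS}, the intertwining operator has a meromorphic normalization $\mathcal{M}:I_m(\mu)\to I_m(\mu^{-c}|\cdot|^m)$ with
\begin{equation}\label{KS}
W_\beta(f)=\nu(\det\beta)W_\beta(\mathcal{M}f)\qquad(\det\beta\neq0).
\end{equation}

\subsection{The Pullback Formulas}
Let $\pi_H=\pi^\vee\otimes(\lambda\circ\det)$, a holomorphic representation of $H$ on the space of $\pi^\vee$. For $f\in I_n(\mu)$, locally or globally, put
$$Z(f)=\int f((h,1))\pi^\vee(h)\,dh=\int f((1,h))\pi_H(h^{-1})\,dh.$$
Then $Z((1,h)f)=\pi_H(h)Z(f)$. As $\pi$ is tempered, the local integrals converge and are holomorphic on and to the right of the unitary axis \cite[Lemma 7.2]{Ya}. By \cite{LR}, up to a holomorphic factor without zeros,
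\begin{equation}\label{LR}
Z(\mathcal{M}f)=\gamma(\tfrac{1-n}2,\Pi_v^\vee\otimes\mu,\psi)\,Z(f).
\end{equation}
For $\varphi\in\pi$ consider
\begin{equation}\label{pullback}
g\longmapsto\int_{H(F)\backslash H(\A)}E(f)(g,h)\,\lambda^{-1}(\det h)\varphi(h)\,dh .
\end{equation}
If $m=n$, this is ${}^tZ(f)\varphi$. If $m=n+1$, it is the Klingen Eisenstein series on $G$ of the section $g\mapsto{}^tZ((gf)|_{G_n})\varphi$ in the unnormalized induction of $\mu\boxtimes\pi$. These are the formulas of Garrett, Piatetski-Shapiro--Rallis and Shimura \cite[Section 22]{Sh}.

\subsection{Archimedean Computations}
Let $\mu$ have the infinity type of $\lambda_j$, and put $\kappa=n+2j$. For $\mu=\lambda^*$ this means $j=1$. The section
$$f_\infty(g)=\prod_{w\in\Sigma}\det(g)^{n+j}\det(C_g\mathbf{z}+D_g)^{-\kappa},$$
where $(C_g,D_g)$ is the lower block row of $g$, is holomorphic of weight $\det^{n+j}\boxtimes\det^{-j}$. Let $\kappa\geq m$ and $\det\beta\neq0$. By \cite{Sh82}, $W_\beta(gf_\infty)$ vanishes unless $\beta$ is totally positive, and then
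\begin{equation}\label{arch}
W_\beta(gf_\infty)=C_m\Big(\frac{(-2\pi i)^{m\kappa}}{\prod_{l=0}^{m-1}\Gamma(\kappa-l)}\Big)^d\Delta(\beta)^{\kappa-m}f_\infty(g)\,e^{2\pi i\,\mathrm{Tr}(\beta\cdot g\mathbf{z})},
\end{equation}
with $C_m\neq0$ independent of $\kappa$. The argument for the next lemma is due to Harris \cite{Ha}.

\begin{lemma}\label{infinity}
Let $m=n$ and $\mu=\lambda^*$. For some $D\in\Sym\,\fp^+$, the image of $Z(Df_\infty)$ contains a nonzero holomorphic vector of $\pi_{H,\infty}$.
\end{lemma}
\begin{proof}
The module generated by $f_\infty$ is $\Sym(\fp^+)f_\infty$. It is free over $\Sym\,\fp^+$, since a nonzero $D$ cannot kill all the functions (\ref{arch}). Restriction to $1\times H$ is injective on it, because $Q\cdot(1\times H)$ is dense. The restrictions are square integrable, because $\mu$ lies to the right of the unitary axis. So the module is unitary for $H$.

In each degree, the orthogonal complement of the image of $\fp_H^+$ is killed by $\fp_H^-$. Hence every $J_H$-type in $\Sym(\fp^+/\fp_H^+)\otimes f_\infty$ is realized by holomorphic vectors. Now $\fp^+/\fp^+_H$ contains the two spaces of square matrices $\Hom(V^-,V_H^+)$ and $\Hom(V_H^-,V^+)$. By Cauchy's formula we obtain every weight whose entries are at least $n+1$ on $V_H^+$ and at most $-1$ on $V_H^-$. The weight of $\pi_H$ has the entries $n-b_i$ on $V_H^+$ and $n-a_i$ on $V_H^-$, so it occurs by (\ref{weights}).

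A holomorphic vector $Df_\infty$ of this weight generates a copy of $\pi_{H,\infty}$ in $L^2(H(F_\infty))$. It is therefore not orthogonal to all matrix coefficients, which means $Z(Df_\infty)\neq0$. The image is holomorphic by equivariance.
\end{proof}

\subsection{Finite Primes, Unramified Case}
At a good place let $f^\circ\in I_m(\mu)$ be the spherical section with $f^\circ(1)=\prod_{i=0}^{m-1}L(\mu|_{F_v^\times}\omega^i,-i)$. Then, for $m=n$ and on the spherical vector,
\begin{equation}\label{unr}
Z(f^\circ)=L(\Pi_v^\vee\otimes\mu,\tfrac{1-n}2).
\end{equation}
For $\det\beta\neq0$ we have $W_\beta(f^\circ)=P_v(\beta,\mu(\varpi_v))$, where $P_v(\beta,X)\in\Z[X]$ is the Siegel series. It is $1$ for unimodular $\beta$ \cite{Sh}. Its functional equation \cite{KS,Ik} is (\ref{KS}) with $\mathcal{M}f^\circ=f^\circ$.

For a place $u$ of $\K$ over a good split place, let $\mathcal{H}^G_u(X)$ and $\mathcal{H}^H_u(X)$ be the Hecke polynomials, which specialize to $\det(X-R_\sigma(\mathrm{Frob}_u))$. Put $\vartheta=\hat\lambda\hat\lambda^{-c}\epsilon^{-1}$.

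\begin{lemma}\label{hecke}
On $f^\circ\in I_{n+1}(\lambda_j)$ we have, with the characters evaluated at $\mathrm{Frob}_u$ and at $j$,
$$\mathcal{H}^G_u(X)=(X-\bs\chi_1)(X-\bs\chi_2)\,\vartheta^n\,\mathcal{H}^H_{\bar u}(X/\vartheta).$$
\end{lemma}
\begin{proof}
It is enough to check this on the dense orbit $Q\cdot(G\times H)$. The sections on this orbit form the Klingen induction of $\lambda_j\boxtimes C^\infty(H(F_v))$. Its spherical vectors are the bi-invariant functions on $H(F_v)$. The Hecke algebra of $G$ acts on them through its Satake transform, by convolution on one side. That of $H$ acts on the other side, twisted by $\lambda\circ\det$. The two convolutions agree, since the spherical algebra is commutative. So the relation is the one between the parameters of $\mathrm{Ind}(\lambda_j\boxtimes\sigma)$ and of $\sigma^\vee\otimes(\lambda\circ\det)$, for unramified $\sigma$. These are $\bs\chi_1\oplus\bs\chi_2\oplus R_\sigma\epsilon^{-1}$ and $R_\sigma^c\hat\lambda\hat\lambda^{-c}$.
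\end{proof}

\subsection{Prime to $p$ Ramified Case}
\begin{lemma}\label{ramified}
For $v\in S$ there are $g_v\in G_{n+1}(F_v)$ and a regular $\phi_v^*$ such that the section $g_vf_{\phi_v^*}\in I_{n+1}(\lambda^*)$ satisfies $Z((g_vf_{\phi_v^*})|_{G_n})\neq0$.
\end{lemma}
\begin{proof}
The restrictions of all such sections span a submodule $I'\subset I_n(\lambda^*)$. Translate $f_\phi$ by the Weyl element of $\Un(\mathbb{H})$ and restrict to $G_n$. The result is $f_{\phi'}$, where $\phi'$ is the push-forward of $\phi$ under $\Her_{n+1}\to\Her_n$. A matrix of rank at least $n-1$ can be bordered to an invertible one. So $I'$ contains $f_{\phi'}$ for every $\phi'$ supported in rank at least $n-1$. We must show $Z(I')\neq0$. By (QS) there are two cases.

\emph{Case 1: $L(\Pi_v^\vee\otimes\xi,z)$ is finite at $-\frac12$.} Put $\mu_0=\lambda|\cdot|^{-1}$. The $\gamma$-factor in (\ref{LR}) has no zero at $\mu_0$, and $\mu_0^{-c}|\cdot|^n=\lambda^*$.

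The $f_\phi$ with $\phi$ regular generate $I_n(\mu_0)$. Indeed, let $f'$ in the contragredient be orthogonal to them. The contragredient lies to the right of the unitary axis, so $x\mapsto f'(\mathsf{w}\mathbf{n}(x))$ is square integrable. Its Fourier transform vanishes on invertible matrices, hence almost everywhere, and $f'=0$.

The family $Z$ does not vanish at $\mu_0$, as one sees from sections with small support. Its leading Laurent coefficient is nonzero on some $gf_\phi$ with $\phi$ regular. By (\ref{LR}), $Z(g\mathcal{M}f_\phi)$ has no zero at $\mu_0$. Finally $\mathcal{M}f_\phi=f_{\phi/\nu\circ\det}$. This follows from (\ref{KS}) and Fourier inversion when the target is far to the right, and then holds everywhere by continuation. So $g\mathcal{M}f_\phi$ lies in $I'$ at $\mu_0$.

\emph{Case 2: $\pi_v$ is generic.} We use Rodier's approximation of the Whittaker character \cite{Ro}. The translate of the big cell by $\mathsf{w}$ is a copy of $\mathfrak{h}=\mathrm{Lie}\,\Un(V)(F_v)\simeq\Her_n(F_v)$. In it, $X$ is the coset of $(\mathsf{k}(X),1)$, where $\mathsf{k}(X)=(1+X)(1-X)^{-1}$. Hence $Z(I')$ contains $\int\theta(X)\pi_v^\vee(\mathsf{k}(X))\,dX$ whenever $\theta$ is supported near $0$ and $\hat\theta$ is supported in rank at least $n-1$.

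Let $\ell$ be a Whittaker functional on $\pi_v^\vee$ for a maximal unipotent subgroup $N'$, and let $\bar B$ be an opposite Borel subgroup. Its character is $\mathsf{k}(X)\mapsto\psi(\tr YX)$, where $Y$ is a sum of negative simple root vectors and has rank $n-1$. In a basis adapted to $N'$ and $\bar B$, let $\mathfrak{l}$ be $\varpi_v^{-l}$ times the lattice of integral matrices in $\mathfrak{h}$. Take $l$ so large that $Y+\mathfrak{l}^\perp$ lies in rank at least $n-1$. For large $i$, the set $K_i=\mathsf{k}(\varpi_v^{2i}\mathfrak{l})$ is a congruence subgroup, equal to $(K_i\cap N')(K_i\cap\bar B)$. The formula
$$\psi_i(\mathsf{k}(X))=\psi(\varpi_v^{-2i}\tr YX)$$
defines a character of $K_i$ which is trivial on $K_i\cap\bar B$. By the choice of $l$, the projector $p_i$ onto its eigenspace lies in $Z(I')$.

Choose $x$ with $\ell(x)\neq0$, and a torus element $t_i$ which multiplies the simple root spaces by $\varpi_v^{-2i}$. Then $\ell\circ t_i$ transforms by $\psi_i$ under $K_i\cap N'$. For large $i$ the vector $t_i^{-1}x$ is fixed by $K_i\cap\bar B$. So $\ell(t_ip_it_i^{-1}x)=\ell(x)$, and $p_i\neq0$.
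\end{proof}

\subsection{$p$-adic Computations}
\begin{lemma}\label{padic}
Let $v=w\bar w$ divide $p$, let $\phi\in C_c^\infty(M_m(\Q_p))$, and suppose $|\nu|=|\cdot|^\alpha$ with $\alpha>-1$. There is a section $f^\phi\in I_m(\mu)$, holomorphic in $\mu$, with
$$W_\beta(f^\phi)=\nu(\det\beta)\phi(\beta)\qquad(\det\beta\neq0).$$
For large $\alpha$ this determines $f^\phi$. If moreover $m=n+1$, then for $\beta\in\GL_n(\Q_p)$
$$W_\beta(f^\phi|_{G_n})=\nu(-1)\gamma(1,\nu,\psi)^{-1}\,\nu(\det\beta)|\det\beta|\,\phi^\flat(\beta).$$
\end{lemma}
\begin{proof}
Let $\hat\phi_2$ be the characteristic function of a small open subgroup of $\GL_m(\Z_p)$, divided by its volume. Put
$$f^\phi(g)=\mu_w(\det g)\int_{\GL_m(\Q_p)}(\phi\otimes\phi_2)((0,X)g)\,(\mu_w\mu_{\bar w})(\det X)\,d^\times X.$$
Then $W_\beta(f^\phi)=\int\phi(X)\hat\phi_2(\beta X^{-1})\nu(\det X)\,d^\times X$, which is the first formula. Uniqueness is Fourier inversion.

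For the last formula, smoothness gives $f^\phi(\mathsf{w}\mathbf{n}(t\oplus x))=\nu(t)^{-1}|t|^{-n-1}f^\phi|_{G_n}(\mathsf{w}\mathbf{n}(x))$ for all $x$, once $|t|$ is large. Take Fourier transforms in $x$. This gives
$$\frac{W_\beta(f^\phi|_{G_n})}{\nu(t)|t|^{n+1}}=\nu(\det\beta)\int\phi\begin{pmatrix}a+z\beta^{-1}y&z\\y&\beta\end{pmatrix}\nu(a)\psi(ta)\psi(tz\beta^{-1}y)\,dy\,dz\,da .$$
For large $|t|$, integration over $y$ and $z$ is evaluation at $y=z=0$ times $|t|^{-n}|\det\beta|$. By Tate's functional equation, the remaining integral over $a$ is then $\phi^\flat(\beta)\nu(-t)^{-1}|t|^{-1}\gamma(1,\nu,\psi)^{-1}$.
\end{proof}

\section{Global Computations and $p$-adic Interpolation}
\subsection{Interpolation}
Fix $g_S=(g_v)$ and the $\phi_v^*$ as in Lemma \ref{ramified}, and put $\phi_v=\phi_v^*\cdot(\eta_v|\cdot|_v^{-1})\circ\det$. A \emph{test function} is a continuous compactly supported function $M_{n+1}(F_p)\to\mathbb{C}_p$. For a locally constant test function $\phi$ and arithmetic $j$, consider the section
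$$f_j=f_\infty\otimes f^\phi\otimes\bigotimes_{v\in S}f_{\phi_v}\otimes\bigotimes_{v\ \mathrm{good}}f^\circ\in I_{n+1}(\lambda_j).$$
Here $\nu=\eta|\cdot|^{2j-1}$. Let $E_j(\phi)$ be the holomorphic form $\Upsilon E(f_j)$, divided by the constants in (\ref{arch}) and (P4). Its coefficients vanish unless $\beta$ is totally positive, since the $\phi_v$ are regular. In that case
\begin{equation}\label{coefficient}
\begin{split}
a_\beta(E_j(\phi),y)={}&\phi(\beta)\,(\lambda_j^{-c}|\cdot|^{n+1})(\det y)\,\eta_p(\det\beta)\,\big(\Delta(\beta)|\Delta(\beta)|_p\big)^{2j-1}\\
&\times\prod_{v\in S}\phi_v(y^*\beta y)\prod_{v\ \mathrm{good}}P_v(y^*\beta y,\lambda_j(\varpi_v)).
\end{split}
\end{equation}

\begin{proposition}\label{measure}
There is a linear map $\phi\mapsto\bE(\phi)\in\cV(W_{n+1})[[T]]$ on test functions which interpolates $g_SE_j(\phi)$ for locally constant $\phi$. Its coefficients have norm at most $C\sup|\phi|$, with $C$ independent of $\phi$. It satisfies the relation of Lemma \ref{hecke}. For $x\in N$ and $l=(l_+,l_-)\in J(F_p)$,
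\begin{align}
x*\bE(\phi)&=\bE\big(\psi(\tr\beta x)\phi(\beta)\big),\label{unip}\\
l*\bE(\phi)&=\prod_{w\in\Sigma}\bs\lambda_w(\det l_+)\bs\lambda_{\bar w}(\det l_-)^{-1}\cdot\bE(l\phi),\qquad(l\phi)(\beta)=\phi(l_-^{-1}\beta l_+).\label{levi}
\end{align}
If $\phi(\beta)=0$, then $a_\beta(g\bE(\phi),y)=0$ for all $g\in G_{n+1}(\A_f^p)$.
\end{proposition}
\begin{proof}
In (\ref{coefficient}), $j$ occurs only as an exponent of $p$-adic units. So the coefficients are specializations of power series bounded by $C\sup|\phi|$. Form the Lagrange polynomial in $\cV(W_{n+1})[T]$ through $i$ of the forms $E_j(\phi)$. Its $q$-expansion coefficients are the remainders of these power series modulo a monic polynomial in $(p,T)^i$. By (P4) the Lagrange polynomials converge coefficientwise. Translate the limit by $g_S$, and extend it in $\phi$ by continuity.

The identities can be checked at arithmetic $j$. A change of variables in $W_\beta$ gives (\ref{unip}). It also gives $\mathrm{diag}(l_+,l_-)f^\phi=\lambda_{j,w}(\det l_+)\lambda_{j,\bar w}(\det l_-)^{-1}f^{l\phi}$. The weight of $f_\infty$ turns $\lambda_j$ into $\hat\lambda_j$, which proves (\ref{levi}). By (\ref{unip}), the continuous functional $\phi\mapsto a_\beta(g\bE(\phi),y)$ is supported at the point $\beta$. This is the last assertion.
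\end{proof}

Fix neat tame levels in $G$ and $H$ which fix $\bE$, and let $\T_G$ and $\T_H$ be the Hecke algebras of Section 3. Let $\Omega$ be the set of $\beta$ with $\beta_1$ and $\beta_4$ integral. For $\phi$ supported in $\Omega$ put
$$\bF(\phi)=e_H\big(\bE(\phi)|_{G\times H}\big).$$
We write $\bE_0$ and $\bF_0$ for the values at $T=0$.

\begin{lemma}\label{ord}
Let $\phi$ be supported in $\Omega$.
\begin{itemize}
\item[(i)] $\bF(\phi)$ depends only on the restriction of $\phi$ to $\beta_4=0$.
\item[(ii)] If $\phi|_\Omega$ depends only on $\beta_2$ and $\beta_3$, then $e_G\bF(\phi)=\bF(\phi)$.
\item[(iii)] Suppose $\phi(\beta)=0$ whenever some $\beta_w$ is not injective on $V_{H,w}^+$. Then $\bF(\phi)$ is cuspidal in the variable of $H$.
\item[(iv)] For continuous $h$, the form $\bF_0(h(\beta_1)\phi)$ lies in the closed span of the translates of $\bF_0(\phi)$ by $N_G$.
\end{itemize}
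\end{lemma}
\begin{proof}
Use $\zeta=\mathrm{diag}(p,1)$ for $G$ and $\zeta=\mathrm{diag}(1,p^{-1})$ for $H$. By (\ref{unip}) and (\ref{levi}) there are $c_G,c_H\in\mathcal{O}[[T]]^\times$ with
$$U_G^i\bE(\phi)=c_G^i\bE\big(1_\Omega\cdot\phi(p^i\beta_1,\beta_2,p^i\beta_3,\beta_4)\big),\qquad
U_H^i\bE(\phi)=c_H^i\bE\big(1_\Omega\cdot\phi(\beta_1,\beta_2,p^i\beta_3,p^i\beta_4)\big).$$
If $\phi$ vanishes at $\beta_4=0$, the second test function tends to $0$ uniformly. This proves (i). In (ii) the two test functions are equal, and $c_G^{i!}$ and $c_H^{i!}$ tend to $1$. So $e_G$ and $e_H$ agree on $\bE(\phi)|_{G\times H}$.

For (iii) we may assume $V_H$ isotropic. By Witt's theorem some $\varsigma\in J(F)\subset G_{n+1}(F)$ carries $\mathbb{H}$ into $V_H$. By (P3), transported by $\varsigma$, we must show that $\Phi(\varsigma^{-1}g*\bE(\phi))=0$ for $g\in H(\A_f^p)\times J_{H,0}$. The hypothesis gives $(\varsigma^{-1}g_p\phi)^\flat=0$, so this follows from (P4) and Proposition \ref{measure}.

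Part (iv) follows from (\ref{unip}), since additive characters span a dense space of functions of the integral matrix $\beta_1$.
\end{proof}

\subsection{Constant Terms}
\begin{proposition}\label{constant}
Suppose $\phi^\flat=\Delta\phi'$ with $\phi'$ locally polynomial and compactly supported. For $g\in G_{n+1}(\A_f^p)$ we have
$$\Phi(g\bE(\phi))\equiv T^kE(f')\pmod{T^{k+1}},$$
where $f'\in I_n(\lambda)$ and $E(f')$ is nearly holomorphic. The component of $f'$ at $p\infty$ depends linearly on $\phi'$ and is independent of $g$. If $g\in G(\A_f^p)$, then $f'$ is fixed by the tame level of $H$.
\end{proposition}
\begin{proof}
The degenerate coefficients of the left side vanish by Proposition \ref{measure}. We compute the others, first for an arbitrary locally constant $\phi$ and arithmetic $j$. In the convergent range, the Siegel operator takes a holomorphic series $E(f)$ to $E(f|_{G_n})$, by termwise passage to the limit. For $v\nmid p\infty$ let $f'_{j,v}$ be the $v$-component of $(gg_Sf_j)|_{G_n}$, divided by $L(\eta_v,2j)$ if $v$ is good. It equals $f^\circ$ for almost all $v$. By (\ref{arch}) and Lemma \ref{padic}, for totally positive $\beta\in\Her_n(F)$ the coefficient $a_\beta(\Phi(gg_SE_j(\phi)),y)$ is the product of
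\begin{equation}\label{first}
C\Big(\frac{\Gamma(2j)}{(2\pi i)^{2j}}\Big)^dL^{(Sp)}(\eta,2j)\prod_{v\mid p}\gamma(2j,\eta_v,\psi)^{-1}
\end{equation}
and
\begin{equation}\label{second}
\phi^\flat(\beta)\,\eta_p(\det\beta)\big(\Delta(\beta)|\Delta(\beta)|_p\big)^{2j}\prod_{v\nmid p\infty}W_\beta(\mathbf{m}(y)f'_{j,v}).
\end{equation}
Here $C\neq0$ is a constant. By the functional equation of $L(\eta,z)$, (\ref{first}) is the value of $\mathcal{L}$ times a constant and the $\varepsilon$-factors at $S$. The latter are interpolated by an invertible power series. The expression (\ref{second}) is a finite combination of $j$-th powers of $p$-adic units. So it is interpolated by a power series, whose value at $T=0$ is obtained by putting $j=0$. The resulting factorization of power series extends to all test functions by continuity.

It remains to identify (\ref{second}) at $j=0$. Write $\phi'=\sum D_i\phi'_i$ with $D_i$ polynomial and $\phi'_i$ locally constant. The character $\lambda$ lies on the unitary axis for $G_n$, where $f\mapsto E(f)$ is regular and hence equivariant. So $E_i=\Upsilon E(f_\infty\otimes f^{\phi'_i}\otimes\bigotimes f'_{0,v})$ is a holomorphic form. By (\ref{arch}), Lemma \ref{padic} and (P4), the form $\sum_i(\Delta D_i)E_i$ has the coefficients (\ref{second}) at $j=0$, up to a nonzero constant. Its degenerate coefficients vanish because of the factor $\Delta$. Now apply (P4) and (\ref{k}).
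\end{proof}

\subsection{Functional Equation}
The next identity is Wan's functional equation, stated for the measure.

\begin{proposition}\label{fteq}
Let $\phi=D\phi_p$ with $D$ polynomial and $\phi_p$ a locally constant test function, and put
$$f^*=Df_\infty\otimes\Upsilon f_{\phi_p}\otimes\bigotimes_{v\in S}g_vf_{\phi_v^*}\otimes\bigotimes_{v\ \mathrm{good}}f^\circ\in I_{n+1}(\lambda^*).$$
The series $E(f^*)$ is regular at $\lambda^*$, and $\bE_0(\Delta\phi)$ is a nonzero constant times $E(f^*)$.
\end{proposition}
\begin{proof}
We may omit $g_S$ on both sides, and by (P4) we may take $D=1$. At points whose components at $S$ lie in $Q$, the series has only nondegenerate Fourier coefficients. These are regular at $\lambda^*$, and they are holomorphic on the upper half space by (\ref{arch}). Such points are dense modulo $G_{n+1}(F)$. So $E(f^*)$ is regular and is a holomorphic form. Up to a constant, its coefficients are
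\begin{equation}\label{star}
\Delta(\beta)\phi_p(\beta)\lambda(\det y)\prod_{v\in S}\phi_v^*(y^*\beta y)\prod_{v\ \mathrm{good}}P_v(y^*\beta y,\lambda^*(\varpi_v)).
\end{equation}
Now put $j=0$ in (\ref{coefficient}), so that $\nu=\eta|\cdot|^{-1}$. Each factor at $v\nmid p\infty$ is $\nu_v(\det y^*\beta y)$ times the corresponding factor of (\ref{star}). This holds by definition for $v\in S$ and by (\ref{KS}) for good $v$. The factors at $p\infty$ contribute $\nu_{p\infty}(\det\beta)$. The product formula gives $\prod_v\nu_v(\det\beta)=1$, and $\lambda^*(\det y)\nu(\det y^*y)=\lambda(\det y)$. So the coefficients of $\bE_0(\Delta\phi_p)$ are (\ref{star}).
\end{proof}

\subsection{Non-vanishing}
\begin{proposition}\label{nonzero}
There are a locally polynomial test function $\phi$ supported in $\Omega$ and a nonzero holomorphic $\T_H$-eigenvector $\varphi_0=e_H\varphi_0\in\pi_H$ with the following property. The $H$-module generated by the nearly holomorphic form $\Psi=\bE_0(\Delta\phi)|_{G\times H}$ has an equivariant map to $\pi_H$ which takes $\Psi$ to $\varphi_0$.
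\end{proposition}
\begin{proof}
By Proposition \ref{fteq}, the Klingen series (\ref{pullback}) of $f^*$ is regular at $\lambda^*$. Its constant term is a sum of two terms, on which the factor $\A_\K^\times$ of the Levi subgroup acts by $\mu$ and by $\mu^{-c}|\cdot|^{n+1}$. These characters are distinct at $\mu=\lambda^*$. The first term is ${}^tZ(f^*|_{G_n})\varphi$, so $Z(f^*|_{G_n})$ is determined by $\Psi$. The same applies to all sections in the $H$-module generated by $f^*$. So for any $\varphi'\in\pi_H$ there is an equivariant map taking $\Psi$ to $Z(f^*|_{G_n})\varphi'$. We choose the data place by place.

By (\ref{unr}), the good places contribute $L^{(Sp)}(\eta^{-1},2)L^{(Sp)}(\Pi^\vee\otimes\xi^{-c},\frac32)$. This is an absolutely convergent product, so it is nonzero. At infinity and at $S$ we use Lemmas \ref{infinity} and \ref{ramified}.

At $p$, the representation $R_{\pi_H}$ is a twist of the ordinary representation $R_\pi^c$. By (\ref{slope}), there is an $N_{H,0}$-fixed vector $\varphi'_p$ giving a unit eigenvalue of $U_H$. We take it to be an eigenvector for the centre of $J_{H,0}$. The Lagrangian defining $Q$ is transversal to the definite space $W_{n+1}^+$, which means that $\Upsilon$ lies in the big cell. So $\Upsilon f_{\phi_p}$ can be any section supported near the identity coset. We can therefore arrange $Z((\Upsilon f_{\phi_p})|_{G_n})\varphi'_p=\varphi'_p$.

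Averaging over $N_{H,0}$ makes $\beta_4$ integral on the support of $\phi$ and does not change $\varphi_0$. Translating by a central element of $J_G(F_p)$ makes $\beta_1$ integral and does not change the $H$-module.
\end{proof}

\begin{theorem}\label{congruence}
Suppose $L(M^\vee(1),0)=0$. There is a finite local $L[T]/(T^{k+1})$-algebra $B$, with residue field $L$ and with $T^k\neq0$, and a continuous homomorphism $\theta:\T_G\to B$, such that:
\begin{itemize}
\item[(i)] $\theta\circ\tr=\bs\chi_1+\bs\chi_2+\tr'$, where $\tr'$ is a pseudocharacter of dimension $n$ lifting the trace of $M\chi_1$;
\item[(ii)] for $w\in\Sigma$, the reduction of $\theta\circ\delta_w$ equals $\det(M_w^+\chi_1\oplus\chi_1)$ on an open subgroup of $I_w$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\phi$, $\Psi$ and $\varphi_0$ from Proposition \ref{nonzero}, and let $\mathfrak{q}\subset\T_H$ be the prime of $\varphi_0$. As $\beta_1$ varies, the functions $(\Delta\phi)(\beta_1,\cdot,\cdot,0)$ span a space of finite dimension. Choose values $\alpha_i$ of $\beta_1$ giving a basis, and put
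$$\phi_i(\beta)=1_\Omega(\beta)\,(\Delta\phi)(\alpha_i,\beta_2,\beta_3,0).$$
On $\beta_4=0$ we have $\Delta\phi=\sum h_i(\beta_1)\phi_i$ with continuous $h_i$. The $\phi_i$ vanish unless $\beta_2$ is injective. By Lemma \ref{ord}, each $\bF(\phi_i)$ is ordinary on $G$ and cuspidal on $H$, and
\begin{equation}\label{sum}
e_H\Psi=\sum_i\bF_0(h_i(\beta_1)\phi_i).
\end{equation}

\emph{Step 1: cuspidality on $G$.} Let $g=(g^p,l)\in G(\A_f^p)\times J_{G,0}$. On matrices $0\oplus\beta$, the first row of $\beta_2$ and the first column of $\beta_3$ vanish. Call the remaining square blocks $\beta_2'$ and $\beta_3'$. For any fixed $\alpha$, the determinant of $\left(\begin{smallmatrix}\alpha&\beta_2\\ \beta_3&0\end{smallmatrix}\right)$ is then a constant times $\det\beta'_2\det\beta'_3$. Also $\det\beta=\pm\det\beta'_2\det\beta'_3$ when $\beta_4=0$. So on $\beta_4=0$ we have $(l\phi_i)^\flat=\Delta\phi'$, where $\phi'$ is a constant times
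$$\big(1_\Omega\cdot\phi(\alpha_i,l_-^{-1}\beta_2,\beta_3l_+,0)\big)^\flat .$$
These locally polynomial functions span a finite-dimensional space as $i$ and $l$ vary. By Lemma \ref{ord}(i) we may change $l\phi_i$ away from $\beta_4=0$ so that $(l\phi_i)^\flat=\Delta\phi'$ everywhere. Then (\ref{levi}) and Proposition \ref{constant} give
\begin{equation}\label{boundary}
(\Phi\otimes1)(g*\bF(\phi_i))\equiv T^k\,e_H\big(E(f')|_{\Un(V)\times H}\big)\pmod{T^{k+1}}
\end{equation}
with $f'\in I_n(\lambda)$. In the variable of $H$, the forms $E(f')$ have level, $J_H(F_\infty)$-types and degree of near holomorphy bounded independently of $g$ and $i$.

They are also orthogonal to every cusp form with the Hecke eigenvalues of $\pi_H$. Indeed, by (\ref{pullback}) and (\ref{unr}), each such inner product is a partial central value $L(\Pi^\vee\otimes\xi,\frac12)$ times finitely many local integrals. The value is zero by hypothesis. The integrals converge by Proposition \ref{known}(iii).

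The forms on $H$ with these bounds and this orthogonality make up a finite-dimensional space, stable under the Hecke operators at all good places. By Proposition \ref{known}(iii) it contains no eigenvector with the eigenvalues of $\pi_H$. So some such Hecke operator $t$ kills this space and fixes $\varphi_0$. By (\ref{boundary}) and (P3), every $t\bF(\phi_i)$ is cuspidal on $G$ modulo $T^{k+1}$.

\emph{Step 2: the choice of $i$.} The annihilator of $te_H\Psi$ in $\T_H$ lies in $\mathfrak{q}$. This is because $te_H\Psi$ lies in a finite-dimensional Hecke module and maps to $\varphi_0$. By (\ref{sum}) and Lemma \ref{ord}(iv), an element of $\T_H$ which kills all the $t\bF_0(\phi_i)$ kills $te_H\Psi$. Since $\mathfrak{q}$ is prime, it contains the annihilator of one $t\bF_0(\phi_i)$. For this $i$ put
$$\mathbf{G}=t\bF(\phi_i)\bmod T^{k+1}\ \in\ \big(e\cV^0(V_G)\hat\otimes e\cV^0(V_H)\big)[T]/(T^{k+1}).$$

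\emph{Step 3: the ring $B$.} Let $B_0$ be the quotient of $\T_H[T]/(T^{k+1})$ by the annihilator of $\mathbf{G}$. If $bT^k\mathbf{G}=0$, then $b(0)\in\mathfrak{q}$ by Step 2. So $T^k\neq0$ in the localization of $B_0$ at $(\mathfrak{q},T)$. This local ring is Noetherian. By Krull's theorem, $T^k$ survives in its quotient $B$ by a high power of the maximal ideal.

By Lemma \ref{hecke}, the Hecke operators of $G$ act on $\mathbf{G}$ through $B_0$. So does the centre of $J_{G,0}$. Indeed, $\phi_i|_\Omega$ depends only on $\beta_2$ and $\beta_3$, so (\ref{levi}) gives, for $y\in\Z_p^\times$ at $w$,
\begin{equation}\label{centre}
\mathrm{diag}(y,1)_G*\mathbf{G}=\bs\lambda_w(y)^{r+1}\bs\lambda_{\bar w}(y)^{-r}\,\mathrm{diag}(1,y^{-1})_H*\mathbf{G},
\end{equation}
and a similar relation between $\mathrm{diag}(1,y^{-1})_G$ and $\mathrm{diag}(y,1)_H$. As $B_0$ is compact, $b\mapsto b\mathbf{G}$ is a homeomorphism onto a closed set. We obtain a continuous homomorphism $\T_G\to B_0$, and hence $\theta$.

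Lemma \ref{hecke} and Chebotarev's theorem give (i), where $\tr'$ is $\vartheta$ times the $c$-conjugate of the pseudocharacter of $\T_H$. For $y$ near $1$, the scalar in (\ref{centre}) reduces to $y^{n(r+1)}$, and $\mathrm{diag}(1,y^{-1})_H$ acts on $\varphi_0$ by $y^{\sum(a_i-n)}$. So the reduction of $\theta\circ\delta_w$ has weight
$$\sum a_i+n-\tfrac{r(r+1)}2-(r+1)(s+1)=\sum_{i=1}^r(a_i-i-s)-1.$$
By (\ref{HT}) this is the weight of $\det(M_w^+\chi_1\oplus\chi_1)$, which proves (ii).
\end{proof}

\section{Proof of the Main Theorem}
We use the lattice construction of Wiles and Skinner--Urban \cite{Wi,SU14}, in the language of \cite{BC}. The role of the sign is as in \cite{Be}. Let $\K_\infty/F$ be the extension cut out by $\omega$, $\eta$ and $\epsilon$. Let $X_S$ be the Galois group of its maximal abelian pro-$p$ extension unramified outside $S$. Recall that $S$ contains no place above $p$.

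\begin{lemma}\label{wiles}
The generalized eigenspace of $G_F$ on $X_S\otimes_{\Z_p}L$ for the character $\hat\eta^{-1}\epsilon$ has dimension at most $k$.
\end{lemma}
\begin{proof}
Class field theory gives a complex
$$\Z_p(1)\longrightarrow\bigoplus_{u\mid S}\Z_p(1)\longrightarrow X_S\longrightarrow X_\emptyset\longrightarrow0,$$
where $u$ runs over places of $\K_\infty$. The first map comes from roots of unity and is injective, and the complex is exact at $X_S$. The character $\hat\eta^{-1}\epsilon$ occurs in the second term once for each $v\in S$ with $\eta_v=1$. It occurs in the first term $\delta$ times, where $\delta=1$ if $\eta=1$ and $\delta=0$ otherwise. By Wiles's main conjecture \cite[Theorem 1.2]{Wi}, its generalized eigenspace in $X_\emptyset\otimes L$ has dimension $\mathrm{ord}_{z=1}L_p(\eta^{-1},z)+\delta$. Now use (\ref{k}).
\end{proof}

Assume $L(M^\vee(1),0)=0$ and take $\theta$ from Theorem \ref{congruence}. Replace $\T_G$ by the local factor $\T$ through which $\theta$ factors, and keep only the eigensystems $x$ of this factor. Let $\cR_0$ be the image of $\T[G_\K]$ in $\prod_x\mathrm{End}(R_x)$. It is finite over $\T$. To see this, note that its trace pairing is nondegenerate, since the $R_x$ are semisimple. At each of the finitely many generic points of $\T$, the pseudocharacter comes from a finite-dimensional representation. So pairing with finitely many group elements embeds $\cR_0$ in a finite free $\T$-module. This also shows that $G_\K\to\cR_0$ is continuous.

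Let $A$ be the completed localization of $\T$ at the kernel of $\T\to B\to L$. It is flat over $\T$, and $\theta$ extends to it. Put
$$\cR=A\otimes_\T\cR_0,\qquad\mathcal{P}=A\otimes_\T\prod_x\bar\Q_p,\qquad R=A\otimes_\T\prod_xR_x,\qquad R_u^+=A\otimes_\T\prod_xR^+_{x,u}.$$
By flatness $A\subset\mathcal{P}$, and $\cR$ acts faithfully on the free $\mathcal{P}$-module $R$ of rank $n+2$. Moreover, for $w\in\Sigma$ and $y\in R$,
\begin{equation}\label{nosub}
\cR y\subset R_w^+\cap R_{\bar w}^+\quad\Longrightarrow\quad y=0.
\end{equation}
Indeed, in terms of finitely many generators of $\cR_0$, Proposition \ref{filtration}(ii) is the injectivity of a linear map, and flatness preserves it. The symmetric pairing on $R$ induces the anti-involution $\tau(g)=\epsilon^{-n-1}(g)\,cg^{-1}c$ of $\cR$. It exchanges $\chi_1$ and $\chi_2$.

The residual constituents $\chi_1$, $\chi_2$ and $M\chi_1$ are absolutely irreducible. They are distinct, as their Hodge-Tate weights show. We apply the structure theory of residually multiplicity free Cayley-Hamilton algebras \cite[Theorem 1.4.4, Proposition 1.5.1, Lemma 1.8.2]{BC}. It gives orthogonal idempotents $e_1+e_2+e_3=1$ lifting these constituents, with $\tau(e_1)=e_2$. With $\cR_{ij}=e_i\cR e_j$ we have $\cR_{11}=\cR_{22}=A$ and $\cR_{33}=M_n(A)$. By Theorem \ref{congruence}(i), $\theta$ kills $\cR_{ij}\cR_{ji}$ for $i\neq j$, and $\theta(e_ige_i)=\bs\chi_i(g)$ for $i=1,2$.

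\begin{lemma}\label{idempotent}
For each $u\mid p$ there is an idempotent $e_u^+\in\cR$ with $e_u^+R=R_u^+$. It is $1$ on $\chi_1$ and $0$ on $\chi_2$, and it projects $M\chi_1$ onto $M_u^+\chi_1$. For every $\cR$-module $\mathcal{E}$, the submodule $e_u^+\mathcal{E}$ is stable under $G_{\K_u}$.
\end{lemma}
\begin{proof}
Let $w\in\Sigma$. The weights of $M\oplus1\oplus\chi_2/\chi_1$ at $w$ are distinct. They consist of $r$ integers $\geq2$, of $0$ and $1$, and of $s$ negative integers. Let $\Xi$ consist of $0$ and the weights $\geq2$. No other set of $r+1$ weights has the same sum as $\Xi$.

Take $g\in I_w$ in a small open subgroup, with $\epsilon(g)$ of infinite order. By Hensel's lemma its characteristic polynomial has residually distinct roots $\alpha_h\in A$, indexed by the weights. Let $e_w^+\in A[g]$ be the spectral projector of $\Xi$. At each prime of $\mathcal{P}$, the summand $R_w^+$ is a sum of $r+1$ eigenlines whose eigenvalues have product $\delta_w(g)$. By Theorem \ref{congruence}(ii), the element $\delta_w(g)-\prod_{h\in\Xi'}\alpha_h$ is a unit of $A$ for every set $\Xi'\neq\Xi$ of $r+1$ weights. So $R_w^+=e_w^+R$.

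Put $e^+_{\bar w}=1-\tau(e_w^+)$. Its image is $(R_w^+)^\perp$. It has the stated residual action, because $\tau$ matches the weight $h$ at $w$ with the weight $1-h$ at $\bar w$. The last assertion holds because $(1-e_u^+)g'e_u^+$ kills $R$ for $g'\in G_{\K_u}$, and so is zero in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H^1_f(\K,M)=0$. We show that $T^k=0$ in $B$, which contradicts Theorem \ref{congruence}.

\emph{Step 1: $\cR_{31}=\cR_{32}\cR_{21}$.} The module $\mathcal{E}=\cR e_1/(\mathfrak{m}_A\cR e_1+\cR e_2\cR e_1)$ is an extension
$$0\longrightarrow(M\chi_1)^{\oplus i}\longrightarrow\mathcal{E}\longrightarrow\chi_1\longrightarrow0$$
whose kernel is $(\cR_{31}/\cR_{32}\cR_{21})\otimes_AL$. For $u\mid p$, the subspace $e_u^+\mathcal{E}$ is an extension of $\chi_1$ by $(M_u^+\chi_1)^{\oplus i}$ as a $G_{\K_u}$-module. With (\ref{away}), this puts the class of $\mathcal{E}$ in $H^1_f(\K,M)^{\oplus i}$. So $\mathcal{E}$ splits. Since it is generated by the line $e_1\mathcal{E}$, we get $i=0$. Now apply Nakayama's lemma.

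\emph{Step 2: $\cR_{21}$ is a faithful $A$-module.} Suppose $a\in A$ kills $\cR_{21}$. By Step 1 it kills $\cR_{31}$. So $\cR$ acts on $ae_1R$ by scalars, through $\cR_{11}=A$. The scalars of $e_w^+$ and $e_{\bar w}^+$ are units. Hence $ae_1R\subset R_w^+\cap R_{\bar w}^+$, and $ae_1=0$ by (\ref{nosub}). Taking the trace gives $a=0$. It follows that $\cR_{21}$ has Fitting ideal zero. So does the $B$-module $\mathcal{Y}=\cR_{21}\otimes_AB$.

\emph{Step 3: a cocycle with values in $\mathcal{Y}$.} By Step 1, $\cR_{23}\cR_{31}=\cR_{23}\cR_{32}\cR_{21}$ maps to zero in $\mathcal{Y}$. So
$$g\longmapsto\begin{pmatrix}\bs\chi_2(g)&e_2ge_1\\0&\bs\chi_1(g)\end{pmatrix}$$
makes $\mathcal{E}'=\mathcal{Y}\oplus B$ an $\cR$-module, generated by $e_1\mathcal{E}'=B$. Its cocycle is $\mathsf{c}(g)=\bs\chi_1(g)^{-1}e_2ge_1$, for the action $\bs\varrho$ on $\mathcal{Y}$. For $u\mid p$ the submodule $e_u^+\mathcal{E}'$ splits $\mathcal{E}'$ over $G_{\K_u}$. So $\mathsf{c}$ restricts to a continuous $G_\K$-equivariant homomorphism $X_S\to\mathcal{Y}(\bs\varrho)$.

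Its image generates $\mathcal{Y}$ over $B$. Otherwise it would die in a quotient $L$ of $\mathcal{Y}$. The cocycle in this quotient would come from the abelian group $\mathrm{Gal}(\K_\infty/\K)$, which acts by a nontrivial character. It would thus be a coboundary. The corresponding quotient of $\mathcal{E}'$ would split, and so could not be generated by its $e_1$-part.

\emph{Step 4: descent to $F$.} For $b\in\cR_{21}$ we have $\langle by,y'\rangle=\langle be_1y,e_1y'\rangle$. This bilinear form factors through the projective module $e_1R$ of rank one, so it is symmetric. As the pairing is also symmetric, $\tau(b)=b$. Hence $e_2\tau(g)e_1=e_2ge_1$, which reads
$$\bs\chi_2(g)\,\mathsf{c}(cg^{-1}c)=\bs\chi_1(g)\,\mathsf{c}(g).$$
On $X_S$ this says $\mathsf{c}(cgc)=-\mathsf{c}(g)$. Since $\bs\varrho(c)=-1$, the map $X_S\to\mathcal{Y}(\bs\varrho)$ is $G_F$-equivariant.

Let $Y$ be the $L$-span of its image. The values of $\bs\varrho$ generate $L[T]/(T^{k+1})$, so $Y$ is stable under $T$, which acts nilpotently. It is a quotient of the generalized eigenspace in Lemma \ref{wiles}, so $\dim_LY\leq k$. Therefore $T^k\in\mathrm{Fitt}_{L[T]}Y$. Since $Y\otimes_{L[T]}B$ surjects onto $\mathcal{Y}$, we obtain $T^k\in\mathrm{Fitt}_B\mathcal{Y}=0$.
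\end{proof}

\end{document}
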